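# A Short Proof of Almost-Uniformity for the UniGen Witness Generator

Claude

*Autonomous unpublished manuscript*

## Abstract

Hashing-based generators of SAT witnesses are valued because the distribution of their output comes with guarantees. UniGen, due to Chakraborty, Meel and Vardi, is stated to be almost-uniform for every tolerance ε > 1.71 and to succeed with probability at least 0.62. We give a short proof of these guarantees, with the same constants, from the mean and variance of the size of a cell. The original proof assumes that a certain logarithm is an integer. Our upper bound needs no such assumption, but we show that the other two guarantees are false without it. After one constant in the algorithm is changed, our argument proves all three guarantees without the assumption.

## 1. Introduction

In constrained-random verification, a design is simulated on random solutions of a system of constraints. A generator that neglects some solutions may miss the bugs they expose. One therefore wants two-sided bounds on the probability of every solution. UniGen [3] was designed to provide such bounds for large Boolean formulas. It estimates the number of witnesses, tries up to four random cells of decreasing expected size, and samples from the first cell that is neither too large nor too small.

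The analysis in [3] has several layers. It reduces hashing on an independent support to hashing on all variables, and invokes a Chernoff–Hoeffding bound for limited independence. It then derives the upper bound from six cases, according to where the ideal number of xor constraints lies relative to the numbers tried.

In this paper, we remove these layers. One application of Chebyshev's inequality shows that cells are usually of *typical* size, and separating typical from atypical cells bounds the contribution of any round. The upper bound follows by adding four terms, whatever the model counter returns.

Two points affect what must be proved. First, [3] assumes that $\log(|R_F|-1)-\log\mathrm{pivot}$ is an integer, and remarks that removing this assumption costs only constant factors. We exhibit an input on which UniGen *always* fails. So the theorem as printed, with no mention of the assumption, is false. We prove it under the assumption made in [3], and also without the assumption for a version of UniGen with a larger upper threshold. Second, the lower bound in [3] omits the probability that the algorithm reaches the ideal round instead of stopping earlier. We supply this missing estimate.

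## 2. Notation and Preliminaries

Let $F$ be a CNF formula, $R_F$ its set of witnesses, and $N=|R_F|$. We assume $N\ge2$, since the guarantees have $N-1$ in a denominator. A set $S$ of variables is an *independent support* of $F$ if distinct witnesses have distinct restrictions to $S$. Logarithms are to base 2, and $\mathbf 1\{\cdot\}$ denotes an indicator.

The family $H_{xor}(k,i,3)$ consists of all affine maps $h:\mathbb F_2^k\to\mathbb F_2^i$. It is *3-wise independent* [6]: for uniformly random $h$, the values at any three distinct points $u_1,u_2,u_3$ are independent and uniform. This holds because the vectors $(1,u_j)$ are linearly independent over $\mathbb F_2$.

The subroutine $\mathsf{ApproxModelCounter}(F,0.8,0.8)$ returns a positive number $C$ that satisfies $N/1.8\le C\le1.8N$ with probability at least $0.8$. We use nothing else about it.

## 3. Related Work

Bellare, Goldreich and Petrank [1] used hashing to sample witnesses uniformly with an NP oracle. Gomes, Sabharwal and Selman [6] sampled with xor constraints. The idea of conditioning on one witness being in the cell, and using pairwise independence of the others, goes back at least to their work.

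The closest work is [3] itself. We retain its conditioning step and its estimate of the counter's error (our Lemma 2). Chebyshev's inequality also appears there, for oversized cells. Further accounts of UniGen are in [7, 8], and the analysis of the weighted generator WeightGen [2] follows the same plan as [3].

Later work changes the algorithm. UniGen2 [4] widens the range of accepted cell sizes and requires a larger tolerance. The idea of widening this range, which we use in Section 5, is taken from there. Delannoy and Meel [5] use 3-wise independence to obtain a different generator that allows arbitrarily small tolerances. Neither result is about the algorithm studied here.

Our Lemma 4 combines two standard devices: size-biasing, and the second-moment argument behind Cantelli's inequality.

## 4. The UniGen Algorithm

Given $\varepsilon>1.71$, let $\kappa\in(0,1)$ be the unique solution of

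$$1+\varepsilon=(1+\kappa)\Lambda,\qquad\text{where }\ \Lambda=2.23+\frac{0.48}{(1-\kappa)^2}.$$

The parameters called pivot, loThresh and hiThresh in [3] are

$$P=\big\lceil 3\sqrt e\,(1+1/\kappa)^2\big\rceil,\qquad \mathrm{lo}=\frac{P}{1+\kappa},\qquad \mathrm{hi}=1+(1+\kappa)P.$$

**Algorithm 1.** $\mathsf{UniGen}(F,\varepsilon,S)$

1. If $N\le\mathrm{hi}$, return a uniformly random witness.
2. Set $C\gets\mathsf{ApproxModelCounter}(F,0.8,0.8)$ and $q\gets\lceil\log(1.8\,C/P)\rceil$.
3. For $i=q-3,\dots,q$, execute *round* $i$:
   - Choose fresh uniform $h\in H_{xor}(|S|,i,3)$ and $\alpha\in\{0,1\}^i$.
   - Let $Y_i=\{z\in R_F: h(z|_S)=\alpha\}$.
   - If $\mathrm{lo}\le|Y_i|\le\mathrm{hi}$, *accept* and return a uniformly random element of $Y_i$. Otherwise, *reject* and continue.
4. Return $\bot$.

***Implementation issues:*** As in the analysis in [3], the tests refer to the true sizes of $R_F$ and $Y_i$. They are decided by enumerating at most $\lfloor\mathrm{hi}\rfloor+1$ witnesses. A round with $i\le0$ imposes no constraint, so it has $Y_i=R_F$ and rejects.

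***Guarantees:*** The standing assumption in the proof in [3] is that

$$N-1=2^mP\quad\text{for some integer } m.\tag{A}$$

**Theorem 1.** *Let $S$ be an independent support of $F$, and let $\varepsilon>1.71$. For every $y\in R_F$,*

$$\Pr[\mathsf{UniGen}(F,\varepsilon,S)=y]\le\frac{1+\varepsilon}{N-1}.$$

*If (A) holds or $N\le\mathrm{hi}$, then also*

$$\Pr[\mathsf{UniGen}(F,\varepsilon,S)=y]\ge\frac1{(1+\varepsilon)(N-1)}\quad\text{and}\quad\Pr[\mathsf{UniGen}(F,\varepsilon,S)\ne\bot]\ge0.62.$$

The proof is in the Appendix.

## 5. The Integrality Assumption

The last two bounds of Theorem 1 do not extend to all formulas, even with worse constants.

**Proposition 1.** *There is a formula with 256 witnesses on which UniGen, with $\varepsilon=2.576$, returns $\bot$ with probability 1.*

*Proof.* Here $\kappa=1/5$ and $P=\lceil108\sqrt e\rceil=179$, so $\mathrm{lo}>149$ and $\mathrm{hi}=215.8$. Let $F=\bigwedge_{j=1}^8(a_j\leftrightarrow b_j)$, written in CNF, and let $S=\{a_1,\dots,a_8\}$. Since $N=256>\mathrm{hi}$, step 1 does not return. Every cell is the solution set of an affine system over $\mathbb F_2$, so its size is zero or a power of two. No such number lies between 149 and 216. ∎

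The range of accepted sizes is too narrow in this example. Let $\mathsf{UniGen}^+$ be Algorithm 1 with the single change

$$\mathrm{hi}=1+8(1+\kappa)P.$$

It enumerates up to about eight times as many witnesses per round.

**Theorem 2.** *Let $S$ be an independent support of $F$, and let $\varepsilon>1.71$. Then $\mathsf{UniGen}^+$ satisfies all three bounds of Theorem 1, whether or not (A) holds.*

This is also proved in the Appendix.

## 6. Conclusion

The guarantees of UniGen follow from two moments of the size of a cell. The integrality assumption in the original analysis is unnecessary for the upper bound. It cannot be dropped from the other two guarantees unless the algorithm is changed, and raising one threshold is enough.

## Appendix

If $N\le\mathrm{hi}$, each witness is returned with probability $1/N$, and both theorems hold because $N-1\le N\le2(N-1)$. From now on, assume $N>\mathrm{hi}$.

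We regard the cells $Y_i$ as drawn in advance, independently of each other and of $C$. Put

$$\mu_i=\frac{N-1}{2^i},\qquad \eta=\frac1{3\sqrt e}<0.203.$$

The definition of $P$ gives $(1+1/\kappa)^2\le\eta P$ and $P\ge20$.

For $y\in R_F$ and $i\ge1$, let $Z$ be distributed as $|Y_i|-1$ conditioned on $y\in Y_i$. Call a random variable with mean $\lambda$ *typical* when its value lies in $[\lambda/(1+\kappa),\,(1+\kappa)\lambda]$. Lemmas 1–3 and 5 apply to both versions of the algorithm.

**Lemma 1.** *Let $i\ge1$. The means of $Z$ and $|Y_i|$ are $\mu_i$ and $\mu_i+2^{-i}$, respectively. Each has variance at most its mean, and each is atypical with probability at most $\eta P/\mu_i$.*

*Proof.* Distinct witnesses differ on $S$, so the events $z\in Y_i$, for $z\in R_F$, are 3-wise independent and have probability $2^{-i}$. Hence $|Y_i|$ and $Z$ are sums of $N$ and $N-1$ pairwise independent indicators of mean $2^{-i}$. This gives the means and variances.

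An atypical value differs from the mean $\lambda\ge\mu_i$ by more than $\kappa\lambda/(1+\kappa)$. By Chebyshev's inequality, this has probability at most $(1+1/\kappa)^2/\lambda\le\eta P/\mu_i$. ∎

Let $p_i(y)$ be the probability that round $i$, if executed, returns $y$. It is zero for $i\le0$. For $i\ge1$, conditioning on $y\in Y_i$ gives

$$(N-1)\,p_i(y)=\mathsf E\left[\frac{\mu_i}{1+Z}\,\mathbf 1\{\mathrm{lo}\le1+Z\le\mathrm{hi}\}\right].\tag{1}$$

The next lemma locates the rounds that are tried.

**Lemma 2.** *With probability at least $0.8$, we have $P/8<\mu_q<P$.*

*Proof.* If $N/1.8\le C\le1.8N$, then $N/P\le2^q<6.48\,N/P$. Since $N>20$, this gives $0.95P/6.48<\mu_q<P$. ∎

The following two lemmas provide the lower bounds.

**Lemma 3.** *If $P\le\mu_i\le(\mathrm{hi}-1)/(1+\kappa)$, then round $i$ accepts with probability at least $1-\eta$, and $(N-1)\,p_i(y)\ge0.75/(1+\kappa)$.*

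*Proof.* We have $i\ge1$ because $\mu_i<\mathrm{hi}-1<N-1$. When $|Y_i|$ is typical, it lies in

$$\big[\mu_i/(1+\kappa),\ 1+(1+\kappa)\mu_i\big]\subseteq[\mathrm{lo},\mathrm{hi}].$$

The same is true of $1+Z$ when $Z$ is typical. Each of these events has probability at least $1-\eta$. Since $\mu_i\ge20$, a typical $Z$ has $1+Z\le1.05(1+\kappa)\mu_i$. Now apply (1) and $(1-\eta)/1.05>0.75$. ∎

Lemma 4 is the estimate missing from [3]. It needs a separate argument because, for $\kappa$ near 1, the threshold hi is very close to the mean size of the cell.

**Lemma 4.** *Let $\mathrm{hi}=1+(1+\kappa)P$. If $\mu_i=2P$, then round $i$ rejects with probability at least $1.8/\Lambda$.*

*Proof.* We may assume $i\ge1$. Write $\mu=2P$, $t=\lfloor\mathrm{hi}\rfloor\le2P$ and $d=1+\mu-t$. Then $d\ge1$ and $d\ge(1-\kappa)P$.

Fix $y$. The variable $U=1+Z-t$ has $\mathsf E[U]=d$ and $\mathsf E[U^2]\le d^2+\mu$. Put $a=\Pr[U>0]$ and $M=\mathsf E[U\mid U>0]$. Then $aM\ge d$ and $aM^2\le d^2+\mu$, so $M\le d+\mu/d$. By Jensen's inequality,

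$$\mathsf E\left[\frac{\mathbf 1\{y\in Y_i,\ |Y_i|>t\}}{|Y_i|}\right]\ge\frac{2^{-i}a}{t+M}\ge\frac{2^{-i}d}{M(t+M)}\ge\frac{2^{-i}}{(1+\mu/d^2)(1+\mu+\mu/d)}.$$

Summed over $y\in R_F$, the left side becomes $\Pr[|Y_i|>\mathrm{hi}]$. Using $N2^{-i}\ge\mu\ge40$ and the two bounds on $d$, we get

$$\frac1{\Pr[|Y_i|>\mathrm{hi}]}\le\Big(1+\frac\mu{d^2}\Big)\Big(1.025+\frac1d\Big)\le1.025+\frac1d+\frac{2.025\,\mu}{d^2}\le1.025+\frac{0.2525}{(1-\kappa)^2}\le\frac\Lambda{1.8}.\qquad∎$$

The last lemma provides the upper bounds.

**Lemma 5.** *Let $g_i=(N-1)\,p_i(y)/(1+\kappa)$. Then $g_i\le\mu_i/P$ and $g_i\le1+\eta$. If $\mu_i>(1+\kappa)(\mathrm{hi}-1)$, then $g_i\le\eta$.*

*Proof.* We may assume $i\ge1$. The integrand in (1) is at most $\mu_i/\mathrm{lo}=(1+\kappa)\mu_i/P$, which gives the first bound. By Lemma 1, atypical values of $Z$ therefore contribute at most $(1+\kappa)\eta$ to (1). Typical values contribute at most $1+\kappa$, and they contribute nothing if $\mu_i/(1+\kappa)>\mathrm{hi}-1$. ∎

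**Proof of Theorem 1.**

*Lower bound.* By (A), $\mu_m=P$. In the event of Lemma 2, $q$ is $m+1$ or $m+2$. So round $m$ is among the four rounds, and only rounds $m-2$ and $m-1$ can precede it.

Round $m-2$ rejects with probability at least $1-\eta/4>0.94$. Indeed, it always rejects if $m-2\le0$, and otherwise a typical cell has size at least $4P/(1+\kappa)>2P\ge\lfloor\mathrm{hi}\rfloor$. Applying Lemma 4 to round $m-1$ and Lemma 3 to round $m$, we obtain

$$(N-1)\Pr[y\text{ is output}]\ge0.8\cdot0.94\cdot\frac{1.8}\Lambda\cdot\frac{0.75}{1+\kappa}>\frac1{1+\varepsilon}.$$

*Upper bound.* Fix any $q$, and put $\rho=(1+\kappa)^2$, so that $1<\rho<4$. We use Lemma 5 and the fact that $\mu_i$ halves from each round to the next.

- At most one round has $\rho/2<\mu_i/P\le\rho$. It has $g_i\le1+\eta$.
- At most one round has $\rho/4<\mu_i/P\le\rho/2$. It has $g_i\le\rho/2$.
- Every other round has $g_i\le\max(\rho/4,\eta)=\rho/4$.

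The last bound is the smallest of the three, so the four rounds have $\sum g_i\le1+\eta+\rho$. With $x=1-\kappa$, the AM–GM inequality gives

$$\rho x\le1+\kappa-\kappa^2\le1.25<2\sqrt{0.48}\le x+0.48/x.$$

Thus $\rho\le1+0.48/x^2$ and $\sum g_i\le\Lambda$. Consequently,

$$\Pr[y\text{ is output}\mid q]\le\sum_{i=q-3}^q p_i(y)\le\frac{(1+\kappa)\Lambda}{N-1}=\frac{1+\varepsilon}{N-1}.$$

This step does not use (A).

*Success probability.* In the event of Lemma 2, a witness is returned whenever $\mathrm{lo}\le|Y_m|\le\mathrm{hi}$, either in round $m$ or earlier. By Lemma 3, the algorithm succeeds with probability at least $0.8(1-\eta)>0.63$. ∎

**Proof of Theorem 2.** In the event of Lemma 2, we have $P<\mu_{q-3}<8P$. With the new value of hi, Lemma 3 therefore applies to the *first* round. That round accepts with overall probability at least $0.8(1-\eta)>0.63$, and

$$(N-1)\Pr[y\text{ is output}]\ge\frac{0.8\cdot0.75}{1+\kappa}>\frac1{1+\varepsilon}.$$

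The expected number of rounds executed is at most $1+3\cdot0.37=2.11$. Given $q$, whether a round is executed is independent of its own random choices. So Lemma 5 gives

$$(N-1)\Pr[y\text{ is output}]\le2.11\,(1+\eta)(1+\kappa)<2.71\,(1+\kappa)<1+\varepsilon.\qquad∎$$
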